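\documentclass[a4paper,11pt]{amsart}

\usepackage{amssymb}
\usepackage[hmargin=3.2cm,foot=0.7cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\largewedge}{\mbox{\Large $\wedge$}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Grass}{Gr}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\spn}{span}

\title[Angular valuations and the parallelogram law]{Angular valuations on polytopes and the parallelogram law}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By a theorem of Wannerer, an angular valuation of degree $1\le k<n-1$ on polytopes in $\RR^n$ extends continuously to convex bodies precisely when its weight is quadratic in the Pl\"ucker coordinates. We give an elementary proof. Erecting flat pyramids on the facets of a polyhedral paraboloid in $\RR^3$ shows that continuity forces the parallelogram law, and the general case follows from this by multilinear algebra. Neither smooth valuations nor harmonic analysis on Grassmannians is needed.
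\end{abstract}

\maketitle

\section{Introduction}

A valuation is a function $\mu$ on convex bodies, or only on polytopes, in $\RR^n$ such that
$$\mu(K\cup L)+\mu(K\cap L)=\mu(K)+\mu(L)$$
for all $K,L$ with convex union. On polytopes, translation-invariant valuations are easily produced by summing over faces, and McMullen \cite{mcmullen} showed that all weakly continuous ones arise in this way. Some of these sums, such as the intrinsic volumes, extend to all convex bodies continuously in the Hausdorff metric, and others do not. This note concerns the sums built from external angles, for which the two cases can be separated completely.

\subsection{Statement of the theorem}

Given a function $f\colon\Grass_k(\RR^n)\to\CC$ on the Grassmannian and a polytope $P\subset\RR^n$, put
\begin{equation}\label{eq:angular}
\mu_f(P)=\sum_{\dim F=k} f(\overline F)\,\gamma(F,P)\vol_k(F).
\end{equation}
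Here $F$ runs through the $k$-faces of $P$, $\overline F$ is the linear subspace parallel to $F$, and $\gamma(F,P)$ is the external angle. We call $\mu_f$ the angular valuation with weight $f$.

The constant coefficient valuations of Bernig and Fu \cite{hig}, whose definition is recalled in Section~\ref{sec:cc}, are continuous and angular \cite{bfs}. On the other hand, Alesker \cite{alesker:ext} and Hinderer, Hug, and Weil \cite{hhw}, working with a more general class of sums, found smooth weights for which there is no continuous extension. Fu \cite[Problem 2.3.13]{fu} asked which weights in \eqref{eq:angular} permit one, and Wannerer \cite{w:ext} gave the answer.

Let $\psi(E)=u_1\wedge\cdots\wedge u_k\in\largewedge^k\RR^n$, where $u_1,\dots,u_k$ is an orthonormal basis of $E$. This is the Pl\"ucker embedding; for unoriented $E$ it is defined up to sign. We say that $f$ is \emph{quadratic} if $f=p\circ\psi$ for a $2$-homogeneous polynomial $p\colon\largewedge^k\RR^n\to\CC$.

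\begin{theorem}[Wannerer]\label{thm:main}
Let $1\le k<n-1$ and let $f\colon\Grass_k(\RR^n)\to\CC$ be any function. Then $\mu_f$ extends continuously to convex bodies if and only if $f$ is quadratic. The extensions are exactly the $k$-homogeneous constant coefficient valuations, and they form a space of dimension
\begin{equation}\label{eq:dim}
\frac1{n-k+1}\binom nk\binom{n+1}{k+1}.
\end{equation}
\end{theorem}

Our purpose is to give a short and elementary proof of this theorem.

\subsection{Outline of the proof}

The difficulty is to show that $f$ must be quadratic. In \cite{w:ext} one first passes to smooth valuations and represents them by differential forms, which rests on Alesker's irreducibility theorem \cite{alesker:irr}. This leads to a functional equation in the case $k=n-2$. The equation is solved by a case analysis of highest weight vectors of $SO(n)$, and the other degrees are reached through a result of \cite{w:curv}.

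We shall need only the case $n=3$, $k=1$, where we obtain a functional equation that can be solved at once.

\begin{proposition}\label{prop:law}
Let $f\colon\Grass_1(\RR^3)\to\CC$, and put $q(v)=|v|^2f(\RR v)$ for $v\ne0$ and $q(0)=0$. If $\mu_f$ extends continuously to convex bodies, then
\begin{equation}\label{eq:law}
q(x+y)+q(x-y)=2q(x)+2q(y)
\end{equation}
for all $x,y\in\RR^3$.
\end{proposition}

The reason is visible in a flat pyramid over a parallelogram. Its lateral edges run almost along the diagonals, and its base edges along the sides. Passing from the parallelogram to the pyramid therefore changes $\mu_f$, to first order in the height, by a multiple of the difference of the two sides of \eqref{eq:law}. In Section~\ref{sec:law} we erect such pyramids on $N^2$ facets of a polytope that approximates a piece of a paraboloid. Each pyramid contributes at the order $N^{-2}$, while by continuity the total change must tend to zero.

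In Section~\ref{sec:main} we apply the proposition to the sum of a three-dimensional polytope and a fixed $(k-1)$-cube. This shows that the $2$-homogeneous extension of $f$ to simple $k$-vectors $v_1\wedge\cdots\wedge v_k$ is a quadratic form in each $v_i$, which implies that $f$ is quadratic.

\begin{remark}
Lattices lifted to a paraboloid were used to disprove extendability by Hug and Schneider \cite{hs} and by Hinderer, Hug, and Weil \cite{hhw}; their obstruction is the failure of rotational symmetry in the limit. The idea of expanding $\mu_f$ to first order at a collapsing polytope comes from \cite{w:ext}, where it is applied to a simplex. Our contribution is the pyramid construction, which yields \eqref{eq:law} directly from continuity, and the reduction of the theorem to this identity. The material of Section~\ref{sec:prelim} is known, and we include the short proofs. Beyond basic convexity and calculus, we quote results only to obtain the number \eqref{eq:dim}.
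\end{remark}

\section{Preliminaries}\label{sec:prelim}

\subsection{Convex geometry}

We follow the terminology of \cite{schneider}. Let $B^n$ be the unit ball and $\kappa_n$ its volume. If $F$ is a $j$-face of a polytope $P\subset\RR^n$ and $N_FP\subset\overline F^\perp$ is its normal cone, then
$$\gamma(F,P)=\vol_{n-j}(N_FP\cap B^n)/\kappa_{n-j}.$$
Equivalently, $\gamma(F,P)$ is the standard Gaussian measure of $N_FP$ in $\overline F^\perp$. Since Gaussian measure is a product measure, external angles are independent of the ambient space. For the same reason, if $C$ and $P$ are polytopes in orthogonal subspaces, so that the faces of $C+P$ are the sums $G+F$ of their faces, then
\begin{equation}\label{eq:product}
\gamma(G+F,C+P)=\gamma(G,C)\,\gamma(F,P).
\end{equation}
For an edge $e$ of a three-dimensional polytope $P$ we have
\begin{equation}\label{eq:dihedral}
2\pi\gamma(e,P)=\pi-\alpha(e,P),
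\end{equation}
where $\alpha(e,P)$ is the interior dihedral angle. The right-hand side is the angle between the outer normals of the two facets at $e$. For a polygon, \eqref{eq:dihedral} holds with $\alpha=0$.

Note that $f(E)$ is the value of $\mu_f$ on a unit cube in $E$. Hence $\mu_f$ determines $f$. Rotating the cube, we also see that \emph{$f$ is continuous whenever $\mu_f$ has a continuous extension}.

\subsection{Constant coefficient valuations}\label{sec:cc}

For a convex body $K$, let $N_1(K)\subset\RR^n\oplus\RR^n$ consist of the pairs $(x,v)$ such that $x\in K$ and $v$ is an outer normal vector at $x$ with $0\le|v|\le1$. If $p_K$ denotes the metric projection onto $K$, then
$$\Phi_K(y)=(p_K(y),\,y-p_K(y))$$
maps $K+B^n$ bijectively onto $N_1(K)$ and orients it. The \emph{constant coefficient valuations} \cite{hig} are the functions
$$\nu_\omega(K)=\int_{N_1(K)}\omega=\int_{K+B^n}\Phi_K^*\omega,$$
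where $\omega$ is an $n$-form on $\RR^n\oplus\RR^n$ with constant complex coefficients. Such a form of bidegree $(k,n-k)$ is the same as a bilinear map $\largewedge^k\RR^n\times\largewedge^{n-k}\RR^n\to\CC$. In the next lemma, for which compare \cite{bfs,w:curv}, $*$ is the Hodge star operator.

\begin{lemma}\label{lem:cc}
Let $0\le k\le n$ and let $\omega$ have bidegree $(k,n-k)$. Then $\nu_\omega$ is continuous, and on polytopes it equals $\mu_f$ with
\begin{equation}\label{eq:weight}
f(E)=\kappa_{n-k}\,\omega(\psi(E),*\psi(E)).
\end{equation}
\end{lemma}

\begin{proof}
If $P$ is a polytope, then up to null sets $P+B^n$ is the disjoint union of the sets $F+(N_FP\cap B^n)$, where $F$ runs through all faces. In the interior of such a set, the derivative of $\Phi_P$ is the pair of orthogonal projections onto $\overline F$ and $\overline F^\perp$. Evaluating on an adapted orthonormal basis, we find that $\Phi_P^*\omega$ vanishes there unless $\dim F=k$. In that case it has constant density $\omega(\psi(\overline F),*\psi(\overline F))$, and the set has volume $\kappa_{n-k}\gamma(F,P)\vol_k(F)$. This proves \eqref{eq:weight}.

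Continuity is an instance of the weak continuity of Jacobians. Let $K_j\to K$. The maps $\Phi_{K_j}$ are uniformly Lipschitz and converge locally uniformly to $\Phi_K$ on $\RR^n$ \cite[Sections 1.2 and 1.8]{schneider}. We may assume that $\omega$ is a product of coordinate differentials. Exchanging one factor at a time, we write $\Phi_{K_j}^*\omega-\Phi_K^*\omega$ as a sum of $n$ terms $\pm du_1\wedge\cdots\wedge du_n$, where the $u_i$ are uniformly Lipschitz and $u_1\to0$ locally uniformly as $j\to\infty$. For $\chi\in C_c^\infty(\RR^n)$, Stokes' theorem and mollification give
$$\int\chi\,du_1\wedge\cdots\wedge du_n=-\int u_1\,d\chi\wedge du_2\wedge\cdots\wedge du_n\longrightarrow0.$$
Thus $\int\chi\,\Phi_{K_j}^*\omega\to\int\chi\,\Phi_K^*\omega$. The forms are uniformly bounded, so this holds for all $\chi\in L^1(\RR^n)$. Since moreover $\mathbf 1_{K_j+B^n}\to\mathbf 1_{K+B^n}$ in $L^1$, we obtain $\nu_\omega(K_j)\to\nu_\omega(K)$.
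\end{proof}

\subsection{Quadratic forms and exterior powers}\label{sec:algebra}

The first lemma goes back to Jordan and von Neumann \cite{jvn}.

\begin{lemma}\label{lem:jvn}
Let $q$ be a continuous complex-valued function on a Euclidean space with $q(tv)=t^2q(v)$ for all $t\in\RR$. If \eqref{eq:law} holds for all $x,y$, then $q$ is a quadratic form.
\end{lemma}

\begin{proof}
The function $b(x,y)=\frac14(q(x+y)-q(x-y))$ is symmetric, and $b(x,x)=q(x)$. Subtracting \eqref{eq:law} for the pair $(x-y,w)$ from \eqref{eq:law} for $(x+y,w)$ gives
$$b(x+w,y)+b(x-w,y)=2b(x,y).$$
So $b(\,\cdot\,,y)$ preserves midpoints. Being continuous and zero at the origin, it is linear.
\end{proof}

For $f\colon\Grass_k(\RR^n)\to\CC$ define
$$Q_f(v_1,\dots,v_k)=|v_1\wedge\cdots\wedge v_k|^2\,f(\spn\{v_1,\dots,v_k\}),$$
with value $0$ on linearly dependent vectors. We regard $Q_f$ as a function of the $n\times k$ matrix $X$ with columns $v_i$. For every real $k\times k$ matrix $A$,
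\begin{equation}\label{eq:covariance}
Q_f(XA)=(\det A)^2\,Q_f(X).
\end{equation}
The coordinates of $v_1\wedge\cdots\wedge v_k$ are the maximal minors $\Delta_I(X)$, indexed by the sets $I=\{i_1<\dots<i_k\}$ of rows. Hence $f$ is quadratic if and only if $Q_f$ is a linear combination of the products $\Delta_I\Delta_J$. The next lemma is in essence a case of the first fundamental theorem of invariant theory, and we prove it by Cayley's $\Omega$-process (cf.\ \cite{sturmfels}).

\begin{lemma}\label{lem:cayley}
If $Q_f(v_1,\dots,v_{k-1},\,\cdot\,)$ is a quadratic form for all $v_1,\dots,v_{k-1}$, then $f$ is quadratic.
\end{lemma}

\begin{proof}
By symmetry, $Q_f$ is a quadratic form in each argument. The coefficients of a quadratic form are fixed linear combinations of its values at the standard basis vectors and their pairwise sums. Using this in one argument after another shows that $Q_f$ is a homogeneous polynomial of degree $2k$.

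Fix $X$ and apply $\det(\partial_A)^2$ to \eqref{eq:covariance}, where $\partial_A=(\partial/\partial a_{ij})$. Write $(\det A)^2=\sum_\beta c_\beta A^\beta$ in multi-index notation. The right-hand side becomes $cQ_f(X)$ with $c=\sum_\beta\beta!\,c_\beta^2>0$. On the left-hand side, the chain rule replaces $\partial_A$ by $X^t\partial_Y$, where $Y$ denotes the matrix argument of $Q_f$. By the Cauchy--Binet formula, $\det(X^t\partial_Y)=\sum_I\Delta_I(X)\Delta_I(\partial_Y)$. Therefore
$$c\,Q_f(X)=\sum_{I,J}\Delta_I(X)\Delta_J(X)\cdot\big(\Delta_I(\partial_Y)\Delta_J(\partial_Y)Q_f\big).$$
The last factor is a derivative of order $2k$ of $Q_f$, and hence a constant.
\end{proof}

Finally we count the quadratic functions. By Hodge's standard monomial theorem (\cite{hodge}, see also \cite[Section 3.1]{sturmfels}), the products $\Delta_I\Delta_J$ with $i_m\le j_m$ for $m=1,\dots,k$ form a basis of the span of all $\Delta_I\Delta_J$. These pairs $(I,J)$ are the semistandard tableaux with two columns of length $k$ and entries in $\{1,\dots,n\}$. The hook-content formula \cite[Corollary 7.21.4]{stanley} gives their number as
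\begin{equation}\label{eq:count}
\prod_{m=1}^k\frac{(n-m+1)(n-m+2)}{(k-m+2)(k-m+1)}=\frac1{n-k+1}\binom nk\binom{n+1}{k+1}.
\end{equation}
This is therefore the dimension of the space of quadratic functions on $\Grass_k(\RR^n)$.

\section{Proof of Proposition~\ref{prop:law}}\label{sec:law}

In this section $f\colon\Grass_1(\RR^3)\to\CC$ is continuous, $q$ is as in Proposition~\ref{prop:law}, and
$$\delta(x,y)=q(x+y)+q(x-y)-2q(x)-2q(y).$$
For $x,y,z\in\RR^3$ with $\det(x,y,z)=1$ and $t>0$, consider the parallelogram and the pyramid
$$D(x,y)=\conv\{\pm x\pm y\},\qquad S_t(x,y,z)=\conv\big(D(x,y)\cup\{tz\}\big).$$

\begin{lemma}\label{lem:pyramid}
As $t\to0^+$,
$$\mu_f(S_t(x,y,z))-\mu_f(D(x,y))=\frac{t\,\delta(x,y)}{\pi|x\times y|^2}+o(t),$$
uniformly for $(x,y,z)$ in any compact set of bases of determinant $1$.
\end{lemma}

\begin{proof}
Let $x^*,y^*,z^*$ be the dual basis, so that
$$z^*=x\times y,\qquad z^*\times x^*=y,\qquad z^*\times y^*=-x.$$
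The base of the pyramid has outer normal $-z^*$, and its four triangles have outer normals $z^*\pm tx^*$ and $z^*\pm ty^*$. The tangent of the angle between two vectors is the length of their cross product divided by their inner product. Hence, for bounded $u,v$,
$$\angle(z^*+tu,\,z^*+tv)=\tau\,|z^*\times(u-v)|+O(t^2),\qquad\text{where }\tau=\frac t{|x\times y|^2}.$$
We use this and \eqref{eq:dihedral} for the two kinds of edges.

\begin{enumerate}
\item The lateral edge from $tz$ to $x\pm y$ lies on the triangles with normals $z^*+tx^*$ and $z^*\pm ty^*$. These normals enclose the angle $\tau|x\pm y|+O(t^2)$. The edge vector tends to $x\pm y$ and $f$ is continuous, so the edge contributes $\frac\tau{2\pi}q(x\pm y)+o(t)$. The same holds for the edge from $tz$ to $-(x\pm y)$.

\item The two base edges parallel to $y$ have length $2|y|$. Their interior dihedral angles are $0$ in the parallelogram and $\angle(z^*\pm tx^*,z^*)=\tau|y|+O(t^2)$ in the pyramid. So each contributes $-\frac\tau\pi q(y)+O(t^2)$ to the difference. Likewise, each of the two base edges parallel to $x$ contributes $-\frac\tau\pi q(x)+O(t^2)$.
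\end{enumerate}
The eight contributions add up to $\frac\tau\pi\delta(x,y)+o(t)$. All error terms are uniform on compact sets of bases, because $f$ is bounded and uniformly continuous.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:law}]
Since $\mu_f$ extends continuously, $f$ is continuous. For linearly dependent $x,y$, equation \eqref{eq:law} follows from $q(tv)=t^2q(v)$. So let $x,y$ be independent and choose $z$ with $\det(x,y,z)=1$. Fix $0<\varepsilon\le\frac12$. To a continuous convex function $\varphi<1$ on $[-\varepsilon,\varepsilon]^2$ we associate the convex body
$$K(\varphi)=\{rx+sy-uz\colon\ |r|,|s|\le\varepsilon,\ \ \varphi(r,s)\le u\le1\}.$$

Divide $[-\varepsilon,\varepsilon]$ into $N$ intervals of length $2h$, where $h=\varepsilon/N$, and let $g_N$ be the piecewise linear interpolant of $r^2$ at their endpoints. The functions
\begin{align*}
\varphi_N(r,s)&=g_N(r)+g_N(s),\\
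\widetilde\varphi_N(r,s)&=\max\{g_{2N}(r)+g_N(s),\ g_N(r)+g_{2N}(s)\}
\end{align*}
are convex and piecewise linear, and both converge uniformly to $r^2+s^2$. Thus $P_N=K(\varphi_N)$ and $\widetilde P_N=K(\widetilde\varphi_N)$ are polytopes that converge to the same convex body. By hypothesis,
\begin{equation}\label{eq:limit}
\mu_f(\widetilde P_N)-\mu_f(P_N)\longrightarrow0\qquad(N\to\infty).
\end{equation}

We now compute this difference. On the interval of the subdivision with midpoint $a$,
$$g_N(r)=a^2+2a(r-a)+h^2,\qquad g_{2N}(r)=a^2+2a(r-a)+h|r-a|.$$
The square $[-\varepsilon,\varepsilon]^2$ is divided into $N^2$ cells. On the cell with center $(a,b)$, the function $\varphi_N$ is affine with gradient $(2a,2b)$, and
$$\varphi_N-\widetilde\varphi_N=h^2-h\max\{|r-a|,|s-b|\}.$$
So the cell corresponds to a parallelogram facet $D_{ab}$ of $P_N$, and $\widetilde P_N$ is obtained by erecting on each $D_{ab}$ a pyramid $S_{ab}$ whose apex is the center of $D_{ab}$ shifted by $h^2z$. Up to a common translation,
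\begin{equation}\label{eq:cells}
D_{ab}=hD(x_a,y_b),\qquad S_{ab}=hS_h(x_a,y_b,z),
\end{equation}
where $x_a=x-2az$ and $y_b=y-2bz$. Note that $\det(x_a,y_b,z)=1$.

Triangles of neighboring pyramids that share a base edge are not coplanar, since $g_{2N}$ has a kink at every interior subdivision point. The edges of $\widetilde P_N$ are therefore the edges of $P_N$ and the lateral edges of the pyramids. A lateral edge has the same dihedral angle in $\widetilde P_N$ as in its pyramid. At an edge $e$ of $P_N$, the interior dihedral angle increases by $\alpha(e,S_{ab})$ for each pyramid that has $e$ as a base edge. By \eqref{eq:dihedral},
$$\mu_f(\widetilde P_N)-\mu_f(P_N)=\sum_{(a,b)}\big(\mu_f(S_{ab})-\mu_f(D_{ab})\big).$$
As $\mu_f$ is translation-invariant and $1$-homogeneous, \eqref{eq:cells} and Lemma~\ref{lem:pyramid} show that the right-hand side equals
$$\sum_{(a,b)}h^2w(a,b)+N^2o(h^2),\qquad\text{where } w(a,b)=\frac{\delta(x_a,y_b)}{\pi|x_a\times y_b|^2}.$$
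The error tends to zero because $Nh=\varepsilon$. The function $w$ is continuous on $\RR^2$ and does not depend on $N$ or $\varepsilon$, and each cell has area $4h^2$. Hence the sum is a Riemann sum for $w/4$, and \eqref{eq:limit} yields
$$\int_{[-\varepsilon,\varepsilon]^2}w(a,b)\,da\,db=0.$$
Dividing by $4\varepsilon^2$ and letting $\varepsilon\to0$ gives $w(0,0)=0$, that is, $\delta(x,y)=0$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

It remains to pass from edges in $\RR^3$ to $k$-faces in $\RR^n$ and to collect the results.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that $\mu_f$ has a continuous extension $\mu$. Then $f$ is continuous. Let $v_1,\dots,v_{k-1}$ be linearly independent, let $L$ be their span, and let $C$ be a unit cube in $L$. (If $k=1$, then $C=L=\{0\}$.) Put $q_L(v)=|v|^2f(L+\RR v)$ for nonzero $v\in L^\perp$, and $q_L(0)=0$. We claim that $q_L$ is a quadratic form on $L^\perp$.

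Since $\dim L^\perp=n-k+1\ge3$, any two vectors $x,y\in L^\perp$ lie in a three-dimensional subspace $V\subset L^\perp$. Define $f_V\colon\Grass_1(V)\to\CC$ by $f_V(\ell)=f(L+\ell)$. For a polytope $P\subset V$ and $t>0$, the $k$-faces of $C+tP$ are the sums $G+tF$, where $F$ is a $j$-face of $P$, $G$ is a $(k-j)$-face of $C$, and $1\le j\le3$. The corresponding term of \eqref{eq:angular} is proportional to $t^j$, and $j=1$ forces $G=C$. By \eqref{eq:product},
$$\mu_f(C+tP)=t\,\mu_{f_V}(P)+t^2c_2(P)+t^3c_3(P)$$
with $c_2(P),c_3(P)$ independent of $t$. Solving for the linear coefficient, we see that
$$K\longmapsto3\mu(C+K)-\tfrac32\mu(C+2K)+\tfrac13\mu(C+3K)$$
is a continuous extension of $\mu_{f_V}$ to convex bodies in $V$. By Proposition~\ref{prop:law}, $q_L$ satisfies \eqref{eq:law} for $x,y$. The claim now follows from Lemma~\ref{lem:jvn}.

If $v'$ denotes the orthogonal projection of $v\in\RR^n$ onto $L^\perp$, then
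$$Q_f(v_1,\dots,v_{k-1},v)=|v_1\wedge\cdots\wedge v_{k-1}|^2\,q_L(v'),$$
which is a quadratic form in $v$. For linearly dependent $v_1,\dots,v_{k-1}$ the left-hand side vanishes. Hence $f$ is quadratic by Lemma~\ref{lem:cayley}.

Conversely, since $*$ is an isomorphism, every bilinear form on $\largewedge^k\RR^n$ can be written as $(\xi,\eta)\mapsto\kappa_{n-k}\,\omega(\xi,*\eta)$ with $\omega$ of bidegree $(k,n-k)$. So the weights \eqref{eq:weight} are exactly the quadratic functions, and for each of them $\nu_\omega$ is a continuous extension of $\mu_f$ by Lemma~\ref{lem:cc}.

Polytopes are dense, so continuous extensions are unique. The extensions are therefore exactly the $\nu_\omega$ with $\omega$ of bidegree $(k,n-k)$. These are all the $k$-homogeneous constant coefficient valuations, because by Lemma~\ref{lem:cc} the component of bidegree $(j,n-j)$ of an arbitrary form yields a $j$-homogeneous valuation. Finally, $f\mapsto\mu_f$ is linear and injective, so the dimension is given by \eqref{eq:count}.
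\end{proof}

\end{document}
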